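\documentclass[10pt,reqno]{amsart}
\usepackage{a4,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[L\'evy-Khinchin obstructions and magnetic fields]{On L\'evy-Khinchin obstructions and weak magnetic fields on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cocycle on a group algebra has a generating functional exactly when a certain second cohomology class vanishes. For every finitely generated group we characterize the classes that arise in this way. They are the classes whose magnetic ground state energy is linear in the field, and they are the classes along which the twisted group $C^*$-algebras satisfy the continuity theorems of Haagerup-R{\o}rdam and Bellissard. We also show that a Landau gap which persists down to zero field forces polynomial growth. Gaps that are linear in the field occur precisely for non-degenerate fields on virtually abelian groups.
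\end{abstract}

\maketitle

\section{Introduction}

The L\'evy-Khinchin formula splits the generator of a convolution semigroup into a Gaussian part and a jump part. In Sch\"urmann's noncommutative theory \cite{schuermann} a generating functional comes with a Hilbert space valued cocycle $\eta$, and this cocycle always splits. The functional splits only if both summands of $\eta$ have generating functionals of their own. The obstruction to completing a cocycle to such a functional is the class of the $2$-cocycle $\langle\eta(a^*),\eta(b)\rangle$.

Franz, Gerhold, and Thom \cite{fgt} showed that these obstructions destroy the decomposition on surface groups. They have since been studied for several families of quantum groups, cf.\ \cite{dfks,fkls}. The basic difficulty is to know which cohomology classes are obstructions, since this seems to require the cocycles of all unitary representations.

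A different line of work concerns the rotation algebras, generated by two unitaries with $uv=e^{it}vu$. Haagerup and R{\o}rdam \cite{hr} represented all of them on one Hilbert space with generators that are $\frac12$-H\"older continuous in norm. Bellissard \cite{bellissard} proved that the edges of spectral gaps are Lipschitz functions of $t$; see \cite{ams} for H\"older continuity of the spectrum itself. For small $t>0$ the low spectrum of $4-u-u^*-v-v^*$ clusters around the Landau levels $t,3t,5t,\ldots$, cf.\ \cite{hs,rb}. The continuity theorems have been extended to $\Z^d$ and to crystal lattices \cite{gao,gpss,kotani}. All these statements make sense for any finitely generated group with a real $2$-cocycle, cf.\ \cite{sunada}, but we know of no earlier criterion for their validity in that generality.

In this paper we give such criteria, and we show that the two subjects are governed by the same classes. Let $\Gamma$ be generated by a finite set $S$, and let $c$ be a real $2$-cocycle. Denote by $E(t)$ the bottom of the spectrum of the Laplacian in the full twisted group $C^*$-algebra $C^*(\Gamma,e^{itc})$. Theorem \ref{thm-slope} says that
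\[
\lim_{t\to0}\frac{E(t)}{|t|}=\min\Big\{\sum_{s\in S}\|\eta(s)\|^2 : \eta\text{ is a cocycle with obstruction class }[c]\Big\},
\]
where $\min\emptyset=\infty$. By Theorem \ref{thm-equiv}, the Haagerup-R{\o}rdam theorem holds for $(\Gamma,c)$ if and only if $[c]$ is an obstruction class. The same is true for Lipschitz continuity of all norms, which contains Bellissard's theorem.

The gaps between Landau levels are much more rigid. Suppose that the magnetic Laplacian on $\ell^2(\Gamma)$ has a gap $(at^\beta,bt^\beta)$ above the bottom of its spectrum for all small $t>0$. Theorem \ref{thm-gap} shows that $\Gamma$ is then virtually nilpotent. For $\beta=1$ such a gap exists if and only if $\Gamma$ is virtually abelian and $c$ is non-degenerate.

Our approach combines several known tools. The Fock space construction in Lemma \ref{lem-fock} is classical in the theory of infinitely divisible positive definite functions, cf.\ \cite{ps} and \cite[Chapter 3]{ccjjv}. Gerhold and Shalit \cite{gs} used Weyl operators and compression to prove the continuity theorems for rotation algebras. We follow their method and its development in \cite{gpss}. For the converse we apply to projective representations the rescaling of almost invariant vectors that is familiar from \cite{shalom00}. The rigidity of Landau gaps rests on a doubling inequality for the number of states below the gap, which takes the place of St\v{r}eda's formula \cite{streda} and allows us to apply Gromov's theorem.

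Section \ref{sec-prelim} contains the definitions, including those of the properties (OC), (LE), (LN), (HR), and (LG$_\beta$). Section \ref{sec-energy} treats the ground state energy, Section \ref{sec-cont} the continuity theorems, and Section \ref{sec-gap} the Landau gaps. Examples follow in Section \ref{sec-examples}. There we find $E(t)\sim\tan(\pi/4k)|t|$ for the surface group of genus $k$, and we answer the closing question of \cite{fgt}.

For an infinite group the results fit into the following diagram:
\begin{equation}\label{diagram}
\begin{array}{ccc}
\Gamma\text{ virtually abelian, } c\text{ non-degenerate}&&\\
\Updownarrow&&\\
{\rm (LG_1)}&\Longrightarrow&{\rm (OC)}\Leftrightarrow{\rm (LE)}\Leftrightarrow{\rm (LN)}\Leftrightarrow{\rm (HR)}
\end{array}
\end{equation}
The horizontal implication is strict. We work with group algebras throughout and make no claims about other compact quantum groups.

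\section{Cocycles, obstruction classes, twisted group algebras, etc.}\label{sec-prelim}

We fix a group $\Gamma$ with a finite generating set $S$. Inner products are linear in the second variable. Real $2$-cocycles are normalized by $c(g,e)=c(e,g)=0$, and $\partial\theta(g,h)=\theta(g)-\theta(gh)+\theta(h)$.

Two standard facts about real cohomology will be used. Restriction to a subgroup of finite index is injective. A pointwise limit of $2$-coboundaries vanishes on all $2$-cycles and is therefore a coboundary.

\begin{definition}
A \emph{cocycle} for a unitary representation $\pi$ of $\Gamma$ on $H$ is a map $\eta\colon\Gamma\to H$ with $\eta(gh)=\pi(g)\eta(h)+\eta(g)$. Its \emph{energy} is $\En(\eta)=\sum_{s\in S}\|\eta(s)\|^2$. We put $\mathcal{L}(\eta)(g,h)=\langle\eta(g^{-1}),\eta(h)\rangle$ and $\omega_\eta=\im\mathcal{L}(\eta)$. The \emph{obstruction class} of $\eta$ is $[\omega_\eta]\in H^2(\Gamma,\R)$.
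\end{definition}

That $\mathcal{L}(\eta)$ is a $2$-cocycle is \cite[Proposition 3.1]{fgt}. Since $\eta(g^{-1})=-\pi(g)^{-1}\eta(g)$, we have
\begin{equation}\label{eq-omega}
\omega_\eta(g,h)=-\im\langle\eta(g),\pi(g)\eta(h)\rangle=-\im\langle\eta(g),\eta(gh)\rangle .
\end{equation}
A \emph{generating functional} for $\eta$ is a hermitian function $\psi$ with $\partial\psi=-\mathcal{L}(\eta)$. The real part of $\mathcal{L}(\eta)$ is the coboundary of $\frac12\|\eta\|^2$. Hence the generating functionals are the functions $-\frac12\|\eta\|^2-i\theta$ with $\theta$ real and $\partial\theta=\omega_\eta$. In particular, one exists if and only if $[\omega_\eta]=0$.

Let $\Obs(\Gamma)$ be the set of all obstruction classes. Let $\Obs_G(\Gamma)$ consist of those of \emph{Gaussian} cocycles, for which $\pi$ is trivial. Let $\Obs_N(\Gamma)$ consist of those for which $\pi$ has no non-zero invariant vectors. Direct sums, scalar multiples, and complex conjugates of cocycles show that all three sets are linear subspaces. For real homomorphisms $\alpha,\alpha'$ the cocycle $\alpha+i\alpha'$ has class $-2\,\alpha\cup\alpha'$, so $\Obs_G(\Gamma)$ is spanned by the cup products of degree one classes.

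Every cocycle is an orthogonal sum $\eta_G\oplus\eta_R$ of cocycles of these two kinds, and the classes add. The properties (AC) (all cocycles have generating functionals) and (LK) (all generating functionals have a L\'evy-Khinchin decomposition) of \cite{fgt} therefore become
\begin{equation}\label{eq-lk}
{\rm (AC)}\iff\Obs(\Gamma)=\{0\},\qquad
{\rm (LK)}\iff\Obs_G(\Gamma)\cap\Obs_N(\Gamma)=\{0\}.
\end{equation}

Now fix a real $2$-cocycle $c$.

\begin{definition}
For $t\in\R$, a \emph{$t$-representation} is a family of unitaries with $U_gU_h=e^{itc(g,h)}U_{gh}$. We denote by $A_t$ the universal $C^*$-algebra of a $t$-representation $(u_g)$, and we set
\[
\Delta_t=\sum_{s\in S}(u_s-1)^*(u_s-1)\in A_t,\qquad E(t)=\min\spec\Delta_t .
\]
The regular $t$-representation on $\ell^2(\Gamma)$ is $\lambda_t(g)\delta_h=e^{itc(g,h)}\delta_{gh}$. We write $B_t=\lambda_t(A_t)$ and call $H_t=\lambda_t(\Delta_t)$ the \emph{magnetic Laplacian}.
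\end{definition}

The vector $\delta_e$ defines a faithful trace $\tau$ on $B_t$. If $\Gamma$ is amenable, then $A_t=B_t$. The tensor product of a $t$-representation and an $r$-representation is a $(t+r)$-representation. Complex conjugation changes the sign of $t$, so $E(-t)=E(t)$. Writing $g$ as a word in the generators, we find constants $C_g$ such that
\begin{equation}\label{eq-word}
\|U_g\xi-\xi\|\le C_g\big(\langle\xi,U(\Delta_t)\xi\rangle^{1/2}+|t|\big)
\end{equation}
for all $t$, all $t$-representations $U$, and all unit vectors $\xi$.

\subsection{The properties (OC), (LE), (LN), (HR), and \texorpdfstring{(LG$_\beta$)}{(LG)}}

\begin{description}
\item[OC] (\emph{Obstruction class}) We have $[c]\in\Obs(\Gamma)$.
\item[LE] (\emph{Linear energy}) We have $\liminf_{t\to0}E(t)/|t|<\infty$.
\item[LN] (\emph{Lipschitz norms}) For every $n$ and every finitely supported $x\colon\Gamma\to M_n(\C)$, the norm of $x_t=\sum_g x(g)\otimes u_g\in M_n(A_t)$ is a Lipschitz function of $t$.
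\item[HR] (\emph{Haagerup-R{\o}rdam}) The algebras $A_t$, $t\in[0,1]$, have faithful representations $\rho_t$ on one Hilbert space such that $t\mapsto\rho_t(u_s)$ is $\frac12$-H\"older continuous in norm for all $s\in S$.
\item[LG$_\beta$] (\emph{Landau gap of exponent $\beta>0$}) There are $0<a<b$ such that, for all small $t>0$, the spectrum of $H_t$ meets $[0,at^\beta]$ and does not meet $(at^\beta,bt^\beta)$.
\end{description}

\section{The ground state energy}\label{sec-energy}

A cocycle without a generating functional can still be exponentiated, but the result is a projective representation.

\begin{lemma}\label{lem-fock}
Let $\eta$ be a cocycle for $\pi$ with $c=\omega_\eta+\partial\theta$. For every $t\in\R$ there is a $t$-representation $V^t$ with a unit vector $\xi$ such that
\[
\langle\xi,V^t_g\xi\rangle=\exp\Big(it\theta(g)-\frac{|t|}{2}\|\eta(g)\|^2\Big).
\]
If $\pi(g)=1$ and $\eta(g)=0$, then $V^t_g$ is the scalar $e^{it\theta(g)}$.
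\end{lemma}

\begin{proof}
By complex conjugation we may assume $t\ge0$. Let $\xi$ be the vacuum in the symmetric Fock space over $H$. The Weyl operators satisfy
\[
W(v)W(w)=e^{-i\im\langle v,w\rangle}W(v+w),\qquad\langle\xi,W(v)\xi\rangle=e^{-\|v\|^2/2}.
\]
The second quantization $\Pi(g)$ of $\pi(g)$ fixes $\xi$ and conjugates $W(v)$ to $W(\pi(g)v)$. By \eqref{eq-omega}, the operators $V^t_g=e^{it\theta(g)}W(\sqrt t\,\eta(g))\Pi(g)$ have the required properties.
\end{proof}

To first order in $t$, no other projective representation has smaller energy.

\begin{theorem}\label{thm-slope}
Put $\ell(c)=\inf\{\En(\eta):[\omega_\eta]=[c]\}\in[0,\infty]$. Then
\[
\lim_{t\to0}\frac{E(t)}{|t|}=\ell(c).
\]
The infimum is attained if it is finite. In particular, $\ell(c)>0$ unless $[c]=0$.
\end{theorem}

\begin{proof}
If $[\omega_\eta]=[c]$, then Lemma \ref{lem-fock} gives
\begin{equation}\label{eq-upper}
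E(t)\le\sum_{s\in S}\|V^t_s\xi-\xi\|^2=|t|\En(\eta)+O(t^2).
\end{equation}
Hence $\limsup E(t)/|t|\le\ell(c)$. Suppose now that $t_n\downarrow0$ and $E(t_n)/t_n\to m<\infty$. It remains to construct a cocycle of energy $m$ with class $[c]$.

Choose $t_n$-representations $U^n$ and unit vectors $\xi_n$ with $\langle\xi_n,U^n(\Delta_{t_n})\xi_n\rangle=E(t_n)$. Put
\[
\eta_n(g)=t_n^{-1/2}(U^n_g\xi_n-\xi_n),\qquad\varphi_n(g)=\langle\xi_n,U^n_g\xi_n\rangle .
\]
By \eqref{eq-word}, the sequence $\eta_n(g)$ is bounded for each $g$, and $\varphi_n(g)\to1$. For fixed $g,h$ we have $U^n_{gh}=U^n_gU^n_h+O(t_n)$, and so
\[
\eta_n(gh)=U^n_g\eta_n(h)+\eta_n(g)+O(t_n^{1/2}).
\]
On an ultraproduct of the Hilbert spaces, $\pi(g)=(U^n_g)_n$ is therefore a unitary representation of $\Gamma$, and $\eta(g)=(\eta_n(g))_n$ is a cocycle of energy $m$.

Since $U^n_{g^{-1}}=(U^n_g)^*+O(t_n)$, we get
\begin{align*}
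\langle\eta_n(g^{-1}),\eta_n(h)\rangle
&=t_n^{-1}\langle\xi_n,(U^n_g-1)(U^n_h-1)\xi_n\rangle+o(1)\\
&=t_n^{-1}\big(e^{it_nc(g,h)}\varphi_n(gh)-\varphi_n(g)-\varphi_n(h)+1\big)+o(1)\\
&=ic(g,h)+t_n^{-1}\big(1-\partial\varphi_n(g,h)\big)+o(1).
\end{align*}
Taking imaginary parts shows that $c-\omega_\eta$ is the pointwise limit, along the ultrafilter, of the coboundaries $\partial(t_n^{-1}\im\varphi_n)$. Thus $[\omega_\eta]=[c]$.
\end{proof}

This gives a spectral test for the failure of the L\'evy-Khinchin decomposition.

\begin{corollary}\label{cor-lk}
If $\C\Gamma$ has {\rm (LK)} and $[c]\in\Obs_G(\Gamma)$, then $\lim E(t)/|t|$ is the least energy of a Gaussian cocycle with class $[c]$.
\end{corollary}

\begin{proof}
Let $\eta=\eta_G\oplus\eta_R$ attain $\ell(c)$. The class $[\omega_{\eta_R}]=[c]-[\omega_{\eta_G}]$ vanishes by \eqref{eq-lk}. So $\eta_G$ has class $[c]$, and $\En(\eta_G)\le\En(\eta)$.
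\end{proof}

\section{Continuity of twisted group \texorpdfstring{$C^*$}{C*}-algebras}\label{sec-cont}

\begin{lemma}\label{lem-mult}
Let $V$ be an $r$-representation, $\xi$ a unit vector, and $\varphi(g)=\langle\xi,V_g\xi\rangle$. For every $t$, the assignment $u_g\mapsto\varphi(g)u_g$ defines unital completely positive maps $A_{t+r}\to A_t$ and $B_{t+r}\to B_t$. The second map preserves $\tau$.
\end{lemma}

\begin{proof}
Let $U$ be a $t$-representation and $Jf=f\otimes\xi$. Then $J^*(U_g\otimes V_g)J=\varphi(g)U_g$. Taking $U$ faithful on $A_t$ gives the first map. The unitary $\delta_h\otimes v\mapsto\delta_h\otimes V_hv$ intertwines $\lambda_{t+r}\otimes1$ with $\lambda_t\otimes V$. Taking $U=\lambda_t$ therefore gives the second map. It preserves $\tau$ because $\varphi(e)=1$.
\end{proof}

Two $d$-tuples of unitaries are called equivalent if a $*$-isomorphism of the generated $C^*$-algebras carries one to the other. The Haagerup-R{\o}rdam distance of two equivalence classes is the infimum of $\max_j\|X_j-Y_j\|$ over representatives $X,Y$ on a common Hilbert space. We use the lifting theorem of \cite[Appendix]{gpss}, which builds on \cite[Section 5]{hr}: \emph{for $0<\alpha<1$, every path of equivalence classes on $[0,1]$ that is $\alpha$-H\"older for this distance lifts to a path of tuples on one separable Hilbert space that is $\alpha$-H\"older in norm.}

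\begin{proposition}\label{prop-holder}
Let $0<\alpha<1$. The algebras $A_t$, $t\in[0,1]$, have faithful representations on one Hilbert space with $\alpha$-H\"older continuous generators if and only if $E(t)=O(|t|^{2\alpha})$.
\end{proposition}

\begin{proof}
Suppose that $\|\rho_t(u_s)-\rho_0(u_s)\|\le Kt^\alpha$ for all $s\in S$. Since $\rho_0$ is faithful and $E(0)=0$, the representation $\rho_0$ has almost invariant vectors. Testing $\rho_t(\Delta_t)$ on them gives $E(t)\le|S|K^2t^{2\alpha}$.

For the converse it suffices, by the lifting theorem, to bound the distance between the generators of $A_t$ and $A_{t+r}$ by $8\kappa$, where $\kappa=E(r)^{1/2}$. The argument is a variant of \cite[Theorem 2.6]{gpss} and \cite[Theorem 2.1]{gs2}. For $S$-tuples of operators on separable infinite-dimensional Hilbert spaces, consider the pseudometric
\[
d(X,Y)=\inf_{W\text{ unitary}}\ \max_{s\in S}\|X_s-W^*Y_sW\| .
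\]
Let $U$ and $U'$ be infinite multiples of faithful separable representations of $A_t$ and $A_{t+r}$. Choose a separable $r$-representation $V$ and a unit vector $\xi$ with $\|V_s\xi-\xi\|\le\kappa$ for $s\in S$. If $p$ is the projection onto $\C\xi$, then
\[
\|V_s-p-(1-p)V_s(1-p)\|=\|(V_s-1)p+pV_s(1-p)\|\le2\kappa .
\]
Voiculescu's theorem \cite[Section II.5]{davidson} gives $d(U',U'\oplus(U\otimes V))=0$. Hence $d(U',U\oplus T)\le2\kappa$ for the tuple
\[
T_s=U'_s\oplus\big(U_s\otimes(1-p)V_s|_{\xi^\perp}\big).
\]
Adding $U$ on both sides and using $U\oplus U\cong U$, we also get $d(U\oplus U',U\oplus T)\le2\kappa$. Thus $d(U',U\oplus U')\le4\kappa$. The same argument with the conjugate of $V$ gives $d(U,U\oplus U')\le4\kappa$, and so $d(U,U')\le8\kappa$.
\end{proof}

\begin{theorem}\label{thm-equiv}
For every finitely generated group $\Gamma$ and every real $2$-cocycle $c$, the properties {\rm (OC)}, {\rm (LE)}, {\rm (LN)}, and {\rm (HR)} are equivalent. If $[c]\ne0$, then no H\"older exponent larger than $\frac12$ is possible in {\rm (HR)}.
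\end{theorem}

\begin{proof}
By Theorem \ref{thm-slope}, both (OC) and (LE) are equivalent to $E(t)=O(|t|)$. By Proposition \ref{prop-holder}, so is (HR). The last assertion follows from the same proposition and $\ell(c)>0$.

Assume (OC), say $c=\omega_\eta+\partial\theta$. The coefficient $\varphi$ of $V^r$ in Lemma \ref{lem-fock} satisfies $|1-\varphi(g)|\le|r|\big(\frac12\|\eta(g)\|^2+|\theta(g)|\big)$. Unital completely positive maps are completely contractive, so Lemma \ref{lem-mult} yields
\begin{equation}\label{eq-lip}
\|x_t\|\le\|x_{t+r}\|+|r|\sum_g\|x(g)\|\Big(\frac12\|\eta(g)\|^2+|\theta(g)|\Big)
\end{equation}
for all $t,r\in\R$. This proves (LN).

Assume (LN). We have $4|S|-E(t)=\big\|2|S|+\sum_{s}(u_s+u_s^*)\big\|$. Replacing each $u_s^*$ by $u_{s^{-1}}$ changes this norm by $O(|t|)$. As $E(0)=0$, we obtain $E(t)=O(|t|)$.
\end{proof}

By \eqref{eq-lk}, the algebra $\C\Gamma$ thus has (AC) if and only if (HR) fails for every non-zero class. We also obtain Bellissard's theorem for every obstruction class. The passage from norms to spectra is that of \cite{bb}.

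\begin{corollary}\label{cor-spec}
Assume {\rm (OC)}. Let $x$ be as in {\rm (LN)}, and consider $h_t=x_t+x_t^*$ either in $M_n(A_t)$ or in $M_n(B_t)$. Then $t\mapsto\spec h_t$ is $\frac12$-H\"older for the Hausdorff distance. The edges of a spectral gap are locally Lipschitz as long as the gap stays open.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-mult}, inequality \eqref{eq-lip} holds for the algebras $B_t$ as well. Let $M\ge\sup_t\|h_t\|$ and $-M\le\mu\le M$. Then
\[
\operatorname{dist}(\mu,\spec h_t)^2=4M^2-\|4M^2-(h_t-\mu)^2\| .
\]
The coefficients of $(h_t-\mu)^2$ are supported on a fixed finite set. They are bounded and Lipschitz in $t$, uniformly in $\mu$. By \eqref{eq-lip}, the left-hand side is Lipschitz in $t$, uniformly in $\mu$. Taking $\mu$ in one of the spectra gives the first claim. Taking $\mu$ inside a gap, and closer to one edge than to the other, gives the second.
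\end{proof}

\section{Landau gaps}\label{sec-gap}

If $\Lambda\cong\Z^r$ has finite index in $\Gamma$, then $\Omega(g,h)=c(g,h)-c(h,g)$ is an alternating bilinear form on $\Lambda$, and it determines the class of $c|_\Lambda$. We call $c$ \emph{non-degenerate} if $\Omega$ is non-degenerate on $\Lambda\otimes\R$. This does not depend on the choice of $\Lambda$.

\begin{theorem}\label{thm-gap}
Let $\Gamma$ be an infinite finitely generated group and $c$ a real $2$-cocycle.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item If {\rm (LG$_\beta$)} holds for some $\beta>0$, then $\Gamma$ is virtually nilpotent.
\item {\rm (LG$_1$)} holds if and only if $\Gamma$ is virtually abelian and $c$ is non-degenerate.
\end{enumerate}
\end{theorem}

We prepare the proof with three propositions.

\begin{proposition}\label{prop-growth}
{\rm (LG$_\beta$)} implies that $\Gamma$ is virtually nilpotent.
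\end{proposition}

\begin{proof}
Assume that the gap condition holds for $0<t\le t_0$. Let $p_t\in B_t$ be the spectral projection of $H_t$ for $[0,at^\beta]$. It is non-zero. Choose $\delta\in(0,1)$ so small that
\begin{equation}\label{eq-delta}
2\sqrt a\,\delta^{\beta/2}\le\sqrt b\,(1-\delta)^{\beta/2}-\sqrt a .
\end{equation}
We claim that
\begin{equation}\label{eq-doubling}
\tau(p_{(1-\delta)t})\ge\tfrac34\,\tau(p_t)\qquad\text{for }0<t\le t_0 .
\end{equation}

Put $t'=(1-\delta)t$ and let $V$ be the conjugate of $\lambda_{\delta t}$. Since $p_{\delta t}\neq0$, there is a unit vector $\xi$ with
\[
\sum_{s\in S}\|V_s\xi-\xi\|^2\le\kappa^2,\qquad\kappa=\sqrt a\,(\delta t)^{\beta/2}.
\]
Let $Jf=f\otimes\xi$. As in Lemma \ref{lem-mult}, $\lambda_t\otimes V$ is a multiple of $\lambda_{t'}$. Denote by $q$ the image of $p_{t'}$ in this representation. Consider the column operators $d=(\lambda_t(s)-1)_{s\in S}$ and $d'=(\lambda_t(s)\otimes V_s-1)_{s\in S}$, and put
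\[
D=\begin{pmatrix}0&d^*\\ d&0\end{pmatrix},\qquad D'=\begin{pmatrix}0&d'^*\\ d'&0\end{pmatrix}.
\]
We let $J$ act componentwise. Since $\|V_s^*\xi-\xi\|=\|V_s\xi-\xi\|$, we have $\|D'J-JD\|\le\kappa$.

Let $P$ be the spectral projection of $D^2$ for $[0,at^\beta]$, and $Q$ that of $D'^2$ for $[0,at'^\beta]$. The operators $d'^*d'$ and $d'd'^*$ have the same non-zero spectrum, so $D'^2\ge bt'^\beta$ on the range of $1-Q$. The operator $X=(1-Q)JP$ satisfies
\[
D'X-XD=(1-Q)(D'J-JD)P.
\]
Therefore
\[
\sqrt b\,t'^{\beta/2}\|X\|\le\|D'X\|\le\sqrt a\,t^{\beta/2}\|X\|+\kappa ,
\]
and $\|X\|\le\frac12$ by \eqref{eq-delta}. The upper left corner of $X$ is $(1-q)Jp_t$. It follows that $p_tJ^*qJp_t\ge\frac34p_t$. Now $J^*qJ$ is the image of $p_{t'}$ under the trace-preserving map of Lemma \ref{lem-mult}. Hence
\[
\tfrac34\tau(p_t)\le\tau(p_tJ^*qJp_t)\le\tau(J^*qJ)=\tau(p_{t'}),
\]
which is \eqref{eq-doubling}.

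Put $t_k=(1-\delta)^kt_0$ and $N=\log(3/4)/\log(1-\delta)$. As $\tau$ is faithful, iterating \eqref{eq-doubling} gives $\tau(p_{t_k})\ge Ct_k^N$ with $C>0$.

Write $H_t=2|S|-M_t$. Then $\tau(M_t^n)$ is a sum of phases indexed by the closed paths of length $n$ at $e$ in the Cayley graph. Thus $|\tau(M_t^n)|\le\tau(M_0^n)$, and $\tau(e^{-TH_t})\le\tau(e^{-TH_0})$ for all $T>0$. With $T_k=t_k^{-\beta}$ we obtain
\[
\tau(e^{-T_kH_0})\ge e^{-a}\tau(p_{t_k})\ge Ce^{-a}\,T_k^{-N/\beta}.
\]
The left-hand side is the return probability of the simple random walk on $\Gamma$ in continuous time. Let $v(n)$ be the size of the ball of radius $n$. By Varopoulos' theorem \cite[Chapter VI]{vsc}, if $\inf_nv(n)/n^m>0$, then the return probability at time $T$ is $O(T^{-m/2})$. Hence $\inf_nv(n)/n^m=0$ for $m>2N/\beta$, so $v(n)\le n^m$ for infinitely many $n$. Such a group is virtually nilpotent by Gromov's theorem \cite{gromov}, in the form proved in \cite{dw}.
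\end{proof}

Recall Guichardet's theorem \cite{guichardet}, see also \cite{shalom04}: if a unitary representation of a finitely generated nilpotent group $\Lambda$ has no non-zero invariant vectors, then each of its cocycles is a pointwise limit of coboundaries. Coboundaries have generating functionals, cf.\ \cite[Section 3]{fgt}. Therefore
\begin{equation}\label{eq-nil}
\Obs_N(\Lambda)=\{0\}\qquad\text{for nilpotent }\Lambda.
\end{equation}

\begin{proposition}\label{prop-abelian}
{\rm (LG$_1$)} implies that $\Gamma$ is virtually abelian.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-growth}, $\Gamma$ has a torsion-free nilpotent normal subgroup $\Lambda$ of finite index. In particular $A_t=B_t$, so $E(t)\le at$ for small $t>0$. Theorem \ref{thm-slope} provides a cocycle $\eta$ with class $[c]$ and $\En(\eta)\le a$.

The $\Lambda$-invariant vectors form a subrepresentation. By \eqref{eq-nil}, the class of the component of $\eta$ orthogonal to them vanishes on $\Lambda$, hence on $\Gamma$. We discard this component and assume that $\pi|_\Lambda$ is trivial. The representation $V^t$ of Lemma \ref{lem-fock} then satisfies $V^t_z=e^{it\theta(z)}$ for all $z\in[\Lambda,\Lambda]$.

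Suppose that $\Lambda$ is not abelian. Since it is torsion-free and nilpotent, the group $[\Lambda,\Lambda]/[\Lambda,[\Lambda,\Lambda]]$ is infinite. So $\Lambda$ has a quotient which is a central extension of $\Lambda_{\rm ab}$ by $\Z$, where $1\in\Z$ is the image of some $z\in[\Lambda,\Lambda]$. Let $c'$ be an integer cocycle on $\Lambda_{\rm ab}$ defining this extension. Its real class is a sum of cup products, because $\Lambda_{\rm ab}$ is abelian. By Theorem \ref{thm-equiv}, the pair $(\Lambda_{\rm ab},c')$ has (HR), say with representations $\rho_y$, $y\in[0,1]$.

The formula $(k,g)\mapsto e^{iyk}\rho_y(u_g)$ defines a unitary representation of the central extension, and hence of $\Lambda$. Let $R^y$ be the induced representation of $\Gamma$. Each $R^y_g$ is norm continuous in $y$, and $R^0$ has almost invariant vectors. Denote by $m_t(y)$ the bottom of the spectrum of $\Delta_t$ in the $t$-representation $V^t\otimes R^y$. This is a continuous function of $y$ with values in $\spec H_t$. By \eqref{eq-upper} we have $m_t(0)\le at+O(t^2)<bt$ for small $t$. Since $m_t$ cannot enter the gap, we conclude that $m_t(1)\le at$.

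The restriction of $R^1$ to $\Lambda$ is a finite direct sum, and on the $j$-th summand a conjugate $z_j\in[\Lambda,\Lambda]$ of $z$ acts as the scalar $e^{i}$. Take a unit vector $\zeta=(\zeta_j)_j$ for $V^t\otimes R^1$ on which $\Delta_t$ has expectation at most $bt$. Applying \eqref{eq-word} to $z_j$ gives
\[
|e^{it\theta(z_j)}e^{i}-1|\,\|\zeta_j\|=O(\sqrt t)\qquad\text{for every }j.
\]
For small $t$ this contradicts $\|\zeta\|=1$.
\end{proof}

It remains to treat virtually abelian groups. The next statement is the harmonic approximation known for $\Z^2$ from \cite{hs,rb}. We include a proof, since we need it for all virtually abelian groups and all generating sets.

\begin{proposition}\label{prop-limit}
Let $\Gamma$ be infinite and virtually abelian. There is a closed set $\Sigma\subseteq[0,\infty)$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
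\item If $\mu\in\Sigma$, then $\operatorname{dist}(\mu,t^{-1}\spec H_t)\to0$ as $t\downarrow0$.
\item If $t_n\downarrow0$, $\mu_n\in t_n^{-1}\spec H_{t_n}$, and $\mu_n\to\mu$, then $\mu\in\Sigma$.
\item $\Sigma$ is infinite and discrete if $c$ is non-degenerate, and a half-line otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda\cong\Z^r$ be normal of finite index. Conjugation defines an action of $\Gamma/\Lambda$ on $\R^r=\Lambda\otimes\R$ that preserves $\Omega$. The inclusion of $\Lambda$ extends to a map $x\colon\Gamma\to\R^r$ with $x(gh)=x(g)+g\cdot x(h)$, and this map is a quasi-isometry. By adding a coboundary we can minimize $\sum_s|x(s)|^2$ for an invariant Euclidean norm. The minimizer satisfies
\begin{equation}\label{eq-harm}
\sum_{s\in S}\big(x(s)+x(s^{-1})\big)=0 .
\end{equation}
The cocycle $c_0(g,h)=\frac12\Omega(x(g),g\cdot x(h))$ is cohomologous to $c$ on $\Lambda$, so $c=c_0+\partial\theta$ for some $\theta$. We realize the regular $t$-representation as
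\[
(R_hf)(g)=e^{it\theta(h)+itc_0(g,h)}f(gh).
\]

For $w\in\R^r$ let $\nabla_w=\partial_w+\frac i2\Omega(y,w)$, acting on functions of $y\in\R^r$. Let $F\in C_c^\infty(\R^r)$ and $f(g)=F(y)$, where $y=\sqrt t\,x(g)$. Then
\[
(R_s^{\pm1}f)(g)=e^{\pm it\theta(s)}\big(\exp(\sqrt t\,\nabla_{g\cdot x(s^{\pm1})})F\big)(y).
\]
In the Taylor expansion of $H_tf$, the terms of order $\sqrt t$ cancel by \eqref{eq-harm}, and the terms $\pm it\theta(s)F$ cancel in pairs. Thus $(H_tf)(g)=t(\mathcal{H}_{g\Lambda}F)(y)+O(t^{3/2})$, where
\[
\mathcal{H}_q=-\frac12\sum_{s\in S}\big(\nabla_{q\cdot x(s)}^2+\nabla_{q\cdot x(s^{-1})}^2\big),\qquad q\in\Gamma/\Lambda .
\]

Let $\mathcal{H}$ be the average of the $\mathcal{H}_q$ and put $\Sigma=\spec\mathcal{H}$. The vectors $q\cdot x(s)$ span $\R^r$, so $\mathcal{H}$ is the Landau Hamiltonian of the constant field $\Omega$ for a Euclidean metric. It is essentially self-adjoint on $C_c^\infty(\R^r)$. In suitable linear coordinates it is a sum of planar Landau Hamiltonians with field strengths $b_j>0$ and of the Laplacian on $\ker\Omega$. Hence $\Sigma=\{\sum_j(2n_j+1)b_j:n_j\in\Z_{\ge0}\}$ if $\ker\Omega=\{0\}$, and $\Sigma=[\sum_jb_j,\infty)$ otherwise. This is (iii).

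The Cayley graph of $\Gamma/\Lambda$ is finite and connected. We can therefore find $F_q\in C_c^\infty(\R^r)$ with
\[
\sum_{s\in S}(2F_q-F_{qs}-F_{qs^{-1}})=(\mathcal{H}-\mathcal{H}_q)F .
\]
The corrected function $\tilde f(g)=F(y)+tF_{g\Lambda}(y)$ satisfies
\begin{equation}\label{eq-quasi}
t^{-1}(H_t\tilde f)(g)=(\mathcal{H}F)(y)+O(\sqrt t)
\end{equation}
uniformly in $g$, and all terms are supported on $O(t^{-r/2})$ points. Riemann sums show that $\|(t^{-1}H_t-\mu)\tilde f\|/\|\tilde f\|$ tends to $\|(\mathcal{H}-\mu)F\|/\|F\|$ for $F\neq0$. This proves (i).

For (ii), write $t=t_n$ and choose a state $\sigma$ on $A_t$ that vanishes on $(\Delta_t-t\mu_n)^2$. Put $\phi_n(g)=e^{-it\theta(g)}\sigma(u_g)$. Then $|\phi_n|\le1=\phi_n(e)$, and $(R_h\phi_n)(g)=e^{-it\theta(g)}\sigma(u_gu_h)$. The Cauchy-Schwarz inequality gives, pointwise on $\Gamma$,
\[
H_t\phi_n=t\mu_n\phi_n,\qquad|R_s\phi_n-\phi_n|\le\sqrt{t\mu_n}.
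\]
In particular, $|\phi_n(gs)-\phi_n(g)|=O(\sqrt t)$ as long as $\sqrt t\,x(g)$ stays bounded. By the Arzel\`a-Ascoli argument, there is a continuous function $\Phi$ on $\R^r$ such that, along a subsequence, $\phi_n(g)-\Phi(\sqrt t\,x(g))\to0$ uniformly on such sets. We have $|\Phi|\le1=\Phi(0)$. Pairing \eqref{eq-quasi} with $\phi_n$ and passing to the limit shows that $\mathcal{H}\Phi=\mu\Phi$ in the sense of distributions.

We finish with Sch'nol's argument. Let $\chi_L$ be a standard cut-off function that equals $1$ on $\{|y|\le L\}$ and vanishes outside $\{|y|\le2L\}$. By ellipticity $\Phi$ is smooth, and Caccioppoli's inequality gives
\[
\|(\mathcal{H}-\mu)(\chi_L\Phi)\|\le CL^{-1}\|\Phi\|_{L^2(|y|\le3L)}\qquad\text{for }L\ge1.
\]
Since $\Phi$ is bounded and non-zero, the ratio $\|\Phi\|_{L^2(|y|\le3L)}/\|\Phi\|_{L^2(|y|\le L)}$ stays bounded along some sequence $L\to\infty$. Hence $\mu\in\Sigma$.
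\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
Part (a) is Proposition \ref{prop-growth}. If (LG$_1$) holds, then $\Gamma$ is virtually abelian by Proposition \ref{prop-abelian}. By Proposition \ref{prop-limit}, the set $\Sigma$ meets $[0,a]$ and does not meet $(a,b)$. So it is not a half-line, and $c$ is non-degenerate. Conversely, let $\Gamma$ be virtually abelian and $c$ non-degenerate. Then (LG$_1$) holds for any $a<b$ that lie strictly between the two smallest points of $\Sigma$.
\end{proof}

\begin{remark}
The iteration of \eqref{eq-doubling} uses the gap at every scale. We do not know if a gap along an arbitrary sequence $t_n\downarrow0$ already implies polynomial growth.
\end{remark}

\section{Examples}\label{sec-examples}

The examples below show that the properties in Diagram \eqref{diagram} can hold far beyond abelian groups, and that they can fail for nilpotent ones.

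\begin{center}
\begin{tabular}{rl}
exact value of $\lim E(t)/|t|$~: & \ref{ex-surface}\\
(HR) without (LG$_1$)~: & \ref{ex-surface}, \ref{ex-raag}\\
(AC) although $H^2(\Gamma,\R)\ne\{0\}$~: & \ref{ex-heis}
\end{tabular}
\end{center}

\subsection{Surface groups}\label{ex-surface}

Let $k\ge1$ and
\[
\Gamma_k=\langle a_1,b_1,\ldots,a_k,b_k\mid a_1b_1a_1^{-1}b_1^{-1}\cdots a_kb_ka_k^{-1}b_k^{-1}\rangle ,
\]
and let $S$ consist of these $2k$ generators. In $A_t$, the product of the commutators $u_{a_j}u_{b_j}u_{a_j}^*u_{b_j}^*$ is a scalar $e^{it\nu(c)}$. The flux $\nu(c)$ is linear in $c$ and vanishes on coboundaries.

\begin{proposition}
If $\nu(c)=1$, then $\displaystyle\lim_{t\to0}E(t)/|t|=\tan\frac{\pi}{4k}$.
\end{proposition}

\begin{proof}
Since $H^2(\Gamma_k,\R)\cong\R$, Theorem \ref{thm-slope} reduces the claim to minimizing $\En(\eta)/|\nu(\omega_\eta)|$. Put $n=4k$ and $\zeta=e^{2\pi i/n}$. Let $z_0,\ldots,z_n=z_0$ be the values of $\eta$ on the initial segments of the relator. Each generator occurs twice in the relator, so by \eqref{eq-omega}
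\[
\nu(\omega_\eta)=-\sum_{m=1}^n\im\langle z_{m-1},z_m\rangle,\qquad 2\En(\eta)=\sum_{m=1}^n\|z_m-z_{m-1}\|^2 .
\]
Expanding $z_m=\sum_{l=0}^{n-1}\zeta^{lm}v_l$, we get
\[
\nu(\omega_\eta)=-n\sum_l\sin\frac{2\pi l}{n}\,\|v_l\|^2,\qquad\En(\eta)=2n\sum_l\sin^2\frac{\pi l}{n}\,\|v_l\|^2 .
\]
Thus $|\nu(\omega_\eta)|\le\cot(\pi/n)\En(\eta)$, with equality if $H=\C$ and $z_m-z_{m-1}=\zeta^{m-1}$. This regular polygon is realized by
\[
\pi(a_j)=-\zeta^{-2},\quad\pi(b_j)=-\zeta^{2},\quad\eta(a_j)=\zeta^{4j-4},\quad\eta(b_j)=-\zeta^{4j-1}.
\]
Indeed, the four sides contributed by the $j$-th commutator are $\eta(a_j)$, $\pi(a_j)\eta(b_j)$, $-\pi(b_j)\eta(a_j)$, and $-\eta(b_j)$, which equal $\zeta^{4j-4},\ldots,\zeta^{4j-1}$. The polygon closes, so $\eta$ respects the relation.
\end{proof}

For $k=1$ this is the lowest Landau level of Harper's operator. A Gaussian cocycle has $\nu(\omega_\eta)=-2\sum_j\im\langle\eta(a_j),\eta(b_j)\rangle$, so the least Gaussian energy for flux $1$ is $1$ in every genus. For $k\ge2$ we have $\tan(\pi/4k)<1$. By Corollary \ref{cor-lk}, the failure of (LK) proved in \cite[Proposition 4.3]{fgt} can therefore be read off from the ground state energy.

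\subsection{Groups whose second cohomology is spanned by cup products}\label{ex-raag}

The cohomology rings of right-angled Artin groups and of pure braid groups are generated in degree one. For these groups $\Obs(\Gamma)=H^2(\Gamma,\R)$. Hence (HR), (LN), and Corollary \ref{cor-spec} hold for every real $2$-cocycle. By Theorem \ref{thm-gap}, (LG$_1$) fails for all of them that are not abelian.

\subsection{The Heisenberg group}\label{ex-heis}

Let $\Gamma$ be the group of unipotent upper triangular $3\times3$ matrices over $\Z$. Then $H^2(\Gamma,\R)\cong\R^2$, and all cup products of degree one classes vanish.

\begin{proposition}
$\C\Gamma$ has {\rm (AC)}. The properties {\rm (HR)} and {\rm (LN)} fail for every real $2$-cocycle that is not a coboundary.
\end{proposition}

\begin{proof}
We have $\Obs_G(\Gamma)=\{0\}$ because the cup products vanish, and $\Obs_N(\Gamma)=\{0\}$ by \eqref{eq-nil}. So $\Obs(\Gamma)=\{0\}$, and the claims follow from \eqref{eq-lk} and Theorem \ref{thm-equiv}.
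\end{proof}

\begin{remark}
It is asked in \cite[Remark 4.9]{fgt} whether (AC) might imply the vanishing of the second cohomology under assumptions that hold for all group algebras. This example shows that it does not.
\end{remark}

\end{document}
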